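\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\re}{\mathbf{r}}
\newcommand{\fe}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bd}{{\partial\Omega}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Strong Well-Posedness for a Quasi-Incompressible Diffuse Interface Model}
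\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The model of Lowengrub and Truskinovsky describes two viscous incompressible fluids of different densities that are separated by a diffuse interface. Abels proved that, in a bounded domain with Navier boundary conditions, it has a unique strong solution for short times. We give an elementary proof of this theorem. In suitable variables the linearized system satisfies a G\aa rding inequality, so that it is solved by one application of Lions' theorem. The only elliptic theory we quote concerns the scalar Laplacian. No semigroups, Stokes operators or function spaces of fractional order are used. The proof also removes the assumptions on the sign of the friction coefficient and on the symmetries of the domain.
\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 76T99. Secondary: 35Q35, 76D03, 76D45.

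\section{Introduction}

This article is concerned with the diffuse interface model of Lowengrub and Truskinovsky~\cite{LT} for a mixture of two incompressible Newtonian fluids whose densities differ. In the form studied by Abels~\cite{Abels}, with mobility and capillary coefficient equal to one, the equations in $Q_T=\Omega\times(0,T)$ are
\begin{align}
\rho\partial_t\ve+\rho\ve\cdot\nabla\ve-\Div\St+\rho\nabla g_0&=\rho\mu_0\nabla c,\label{eq:1}\\
\partial_t\rho+\Div(\rho\ve)&=0,\label{eq:2}\\
\rho\partial_tc+\rho\ve\cdot\nabla c&=\Delta\mu_0,\label{eq:3}\\
\rho\mu_0+\rho^2\bar p&=\beta\rho^2g_0-\Delta c+\Phi'(c).\label{eq:4}
\end{align}
The unknowns are the velocity $\ve$, the concentration difference $c$, the chemical potential $\mu_0$, a generalized pressure $g_0$, and a function $\bar p$ of time alone. Both $\mu_0$ and $g_0$ have mean value zero over $\Omega$. The density is $\rho=\hat\rho(c)$, the homogeneous free energy density is $\Phi$, and the viscous stress is
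\[
\St=2\nu(c)\DD\ve+\eta(c)(\Div\ve)\,\mathbb{I},\qquad \DD\ve=\tfrac12(\nabla\ve+\nabla\ve^T).
\]
With $\no$ the outer normal and the subscript $\tau$ denoting the tangential part, the boundary and initial conditions are
\begin{alignat}{2}
\no\cdot\ve=\partial_nc=\partial_n\mu_0=0,\qquad(\St\no)_\tau+\gamma(c)\ve_\tau&=0&\quad&\text{on }S_T=\bd\times(0,T),\label{eq:5}\\
(\ve,c)|_{t=0}&=(\ve_0,c_0)&&\text{in }\Omega.\label{eq:6}
\end{alignat}

Weak solutions of a modified system were constructed in~\cite{AbelsWeak}, and short time existence and uniqueness of strong solutions of \eqref{eq:1}--\eqref{eq:6} is the main result of~\cite{Abels}. The proof there splits the linearized system into a Stokes system with variable viscosity and a structurally damped plate equation. It uses $H^2$-regularity for the former, the analyticity theorem of Chen and Triggiani~\cite{CT} for the latter, and maximal regularity for analytic semigroups. The boundary data are handled with anisotropic trace spaces and the Bogovskii operator. Fei, Fei, Han and Liu~\cite{FFHL} follow this approach for a related model. For a two-velocity model on the torus, Abels, Garcke and Wittmann~\cite{AGW} apply Lions' theorem to a regularized linear system, obtain uniform bounds from a damped plate equation, and reach variable coefficients by perturbation and localization. A linear system of the same type occurs for Korteweg fluids, see Kotschote~\cite{Kot}. In fact, Freist\"uhler and Kotschote~\cite{FK} showed that quasi-incompressible Navier--Stokes/Cahn--Hilliard equations reduce to a Korteweg system with a nonlocal term.

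Our aim is a direct proof of the theorem of~\cite{Abels}, under the following hypotheses.

\begin{assumption}\label{ass}
The domain $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded and of class $C^3$. We have $\Phi\in C^3(\R)$ and $\nu,\eta,\gamma\in C^2(\R)$ with $\nu>0$ and $2\nu+\eta>0$. The function $\hat\rho\in C^3(\R)$ is positive, and $\hat\rho(s)=(\alpha+\beta s)^{-1}$ on $I=[-1-\eps_0,1+\eps_0]$, where $0<|\beta|<\alpha$ and $\eps_0>0$.
\end{assumption}

By a \emph{strong solution} we mean a pair
\begin{equation}\label{eq:class}
\begin{aligned}
\ve&\in H^1(0,T;L^2(\Omega)^d)\cap L^2(0,T;H^2(\Omega)^d),\\
c&\in H^1(0,T;H^1(\Omega))\cap L^2(0,T;H^3(\Omega))
\end{aligned}
\end{equation}
that satisfies \eqref{eq:1}--\eqref{eq:6} almost everywhere with some $\mu_0\in L^2(0,T;H^2(\Omega))$, $g_0\in L^2(0,T;H^1(\Omega))$ and $\bar p\in L^2(0,T)$.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Let $\ve_0\in H^1(\Omega)^d$ and $c_0\in H^2(\Omega)$ satisfy $|c_0|\le1$ in $\Omega$ and $\no\cdot\ve_0=\partial_nc_0=0$ on $\bd$. Then, for some $T>0$, the system \eqref{eq:1}--\eqref{eq:6} has exactly one strong solution. Moreover, $c\in H^2(0,T;H^1(\Omega)')$.
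\end{thm}

From~\cite{Abels} we keep the elimination of $\mu_0$ and $g_0$, the $L^2$-setting, and the plan of a linear estimate followed by a contraction argument. The simplification comes from three steps.
\begin{enumerate}
\item We replace $c$ by $\theta=\frac{2}{3|\beta|}\rho^{-3/2}$. The two coupling terms of highest order then carry the same coefficient and cancel in the energy estimate.
\item We write the viscous term and the Navier condition in terms of the vorticity $\WW\ve=\nabla\ve-\nabla\ve^T$. Friction and curvature become boundary data of order zero, which a stationary elliptic problem removes. The remaining condition $(\WW\ve)\no=0$ is not affected by adding a gradient to $\ve$.
\item In the linear problem we replace $\ve$ by $\ve-\eps\nabla\theta$, with a small fixed $\eps>0$. This moves part of the viscosity into the equation for $\theta$ and makes the whole system coercive.
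\end{enumerate}
Both substitutions are borrowed from the theory of Korteweg fluids. Up to its sign, $\nabla\theta$ is the additional velocity in the extended formulations of Benzoni-Gavage, Danchin and Descombes~\cite{BDD} and Bresch, Couderc, Noble and Vila~\cite{BCNV}. The field $\ve-\eps\nabla\theta$ is an effective velocity, an idea that goes back to Bresch, Desjardins and Lin~\cite{BDL}. See Germain and LeFloch~\cite{GL} for a version with a free parameter, and Charve, Danchin and Xu~\cite{CDX} for the parabolic character of the linearization at a constant state. Li, L\"u and Zhou~\cite{LLZ} use the compatibility of an effective velocity with the condition $(\WW\ve)\no=0$ for the quantum Navier--Stokes equations, and point out that general Navier conditions need not be preserved. What we add is that these devices together give a G\aa rding inequality at the level of strong solutions, for unrelated $W^{1,6}$-coefficients, and that the nonlinear Navier condition can be treated as a perturbation in this setting.

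\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{Abels}. There it is assumed in addition that $\inf\nu>0$, $\inf\eta>0$, $\gamma\ge0$, and that $\Omega$ has no axis of symmetry if $\inf\gamma=0$. The class for $c$ is written differently in~\cite{Abels}, but it contains the same solutions, see Remark~\ref{rem:class}. In the arXiv version the statement has $H^1(0,T;L^2_\sigma(\Omega))$ for the velocity. This is a misprint: $\ve_0$ need not be solenoidal, and the proof there works with $L^2(\Omega)^d$, as we do.
\end{rem}

Section~\ref{sec:prelim} lists the textbook results that we use and contains two lemmas on the boundary condition. In Section~\ref{sec:strong} we deduce Theorem~\ref{thm:main} from a linear result, Theorem~\ref{thm:lin}, which is proved in Section~\ref{sec:lin}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation:}
We use $(\nabla\ue)_{ij}=\partial_ju_i$ and take the divergence of a matrix row by row. With $\WW\ue=\nabla\ue-\nabla\ue^T$ we have
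\begin{equation}\label{eq:ident}
\Delta\ue=\Div\WW\ue+\nabla\Div\ue,\qquad 2\Div\DD\ue=\Div\WW\ue+2\nabla\Div\ue.
\end{equation}
Let $\delta\in C^3(\overline\Omega)$ agree with $-\operatorname{dist}(\cdot,\bd)$ near $\bd$. We extend the normal by $\no=\nabla\delta$ and set $K=\nabla^2\delta$. On $\bd$ the symmetric matrix $K$ satisfies $K\no=0$, so its values are tangential.

\medskip
\noindent{\bf Function spaces:}
We omit $\Omega$ and the number of components from the names of spaces, and write $L^p(Z)=L^p(0,T;Z)$ and $H^j(Z)=H^j(0,T;Z)$. The norm of $L^q$ is $\|\cdot\|_q$. The inner products of $L^2$ and $L^2(\bd)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\bd$. Further,
\[
H^1_n=\{\ue\in H^1:\no\cdot\ue|_\bd=0\},\qquad H^j_N=\{u\in H^j:\partial_nu|_\bd=0\},\quad j=2,3.
\]
Since $d\le3$, we have $H^1\hookrightarrow L^6$ and $H^2\hookrightarrow W^{1,6}\hookrightarrow C(\overline\Omega)$. Hence multiplication by a $W^{1,6}$-function is bounded on $H^1$. We use the interpolation, trace and Agmon inequalities
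\begin{equation}\label{eq:interp}
\|f\|_3^2+\|f\|_{L^2(\bd)}^2\le C\|f\|_2\|f\|_{H^1},\qquad\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2},
\end{equation}
and the inclusion $H^1(H^j)\cap L^2(H^{j+2})\subset C([0,T];H^{j+1})$ for $j=0,1$.

\begin{thm}[Lions]\label{thm:Lions}
Let $\cV\hookrightarrow\cH\hookrightarrow\cV'$ be a Gelfand triple of separable real Hilbert spaces. Let $B\colon\cV\to\cV'$ be bounded and linear, with $\langle Bu,u\rangle\ge\omega\|u\|_\cV^2-C\|u\|_\cH^2$ for some $\omega>0$. For $u_0\in\cH$, $f_1\in L^2(\cV')$ and $f_2\in L^2(\cH)$, the problem
\[
\partial_tu+Bu=f_1+f_2,\qquad u(0)=u_0
\]
has a unique solution $u\in L^2(\cV)\cap H^1(\cV')\subset C([0,T];\cH)$. Uniformly in $0<T\le1$,
\[
\|u\|_{L^\infty(\cH)}+\|u\|_{L^2(\cV)}\le C\big(\|u_0\|_\cH+\|f_1\|_{L^2(\cV')}+\|f_2\|_{L^1(\cH)}\big).
\]
\end{thm}
\begin{proof}
For existence and uniqueness see \cite[Chapter~3]{LM}. Testing with $u$ gives
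\[
\tfrac{d}{dt}\|u\|_\cH^2+\omega\|u\|_\cV^2\le C\|u\|_\cH^2+C\|f_1\|_{\cV'}^2+2\|f_2\|_\cH\|u\|_{L^\infty(\cH)},
\]
and the estimate follows from the inequalities of Gronwall and Young.
\end{proof}

\noindent{\bf The scalar Laplacian:}
We quote the following facts from \cite[Chapter~2]{Gris}. A function $u\in H^1$ belongs to $H^2$ if $u|_\bd=0$ and $\Delta u\in L^2$. It also belongs to $H^2$ if there are $f\in L^2$ and $r\in H^1$ with
\begin{equation}\label{eq:Neumann}
(\nabla u,\nabla\varphi)=(f,\varphi)+(r,\varphi)_\bd\qquad\text{for all }\varphi\in H^1.
\end{equation}
Moreover, $1-\Delta\colon H^{j+2}_N\to H^j$ is an isomorphism for $j=0,1$.

Let $\Pi$ be the orthogonal projection of $L^2$ onto $\nabla H^1$. For $\ve\in H^1_n$ we then have $\Pi\ve=\nabla q$, where $q\in H^2_N$ is the mean-free solution of $\Delta q=\Div\ve$.

\medskip
\noindent{\bf The slip condition:}
The next two lemmas contain all that we need about the boundary.

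\begin{lem}\label{lem:bd}
\begin{enumerate}
\item If $\ue\in H^2\cap H^1_n$, then on $\bd$
\begin{equation}\label{eq:bd}
(\WW\ue)\no=(\partial_n\ue)_\tau+K\ue=2((\DD\ue)\no)_\tau+2K\ue.
\end{equation}
\item If $Z\in H^1$ is a skew-symmetric matrix field with $Z\no=0$ on $\bd$, then $(\Div Z,\nabla q)=0$ for all $q\in H^1$.
\end{enumerate}
\end{lem}
\begin{proof}
Tangential differentiation of $\no\cdot\ue=0$ gives $(\nabla\ue^T\no)_\tau=-K\ue$. Since $(\WW\ue)\no$ is tangential, \eqref{eq:bd} follows. For smooth $q$ we have $(\Div Z,\nabla q)=(Z\no,\nabla q)_\bd-(Z,\nabla^2q)=0$, and such $q$ are dense in $H^1$.
\end{proof}

By \eqref{eq:interp} we can fix $\lambda>0$ so large that
\[
[\ue,\we]=\lambda(\ue,\we)+(\nabla\ue,\nabla\we)+(K\ue,\we)_\bd
\]
is an inner product on $H^1_n$ equivalent to the usual one. Green's formula and \eqref{eq:bd} give
\begin{equation}\label{eq:Green}
[\ue,\we]=(\lambda\ue-\Delta\ue,\we)+((\WW\ue)\no,\we)_\bd\qquad\text{for }\ue\in H^2\cap H^1_n,\ \we\in H^1_n.
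\end{equation}

\begin{lem}\label{lem:ell}
Let $V=\{\ue\in H^2\cap H^1_n:(\WW\ue)\no|_\bd=0\}$.
\begin{enumerate}
\item The operator $\lambda-\Delta\colon V\to L^2$ is an isomorphism.
\item There is a bounded linear operator $E\colon L^2\to H^1_n$ that maps $H^1$ boundedly into $H^2$ and satisfies $(\WW E\re)\no=\re_\tau$ on $\bd$ for $\re\in H^1$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $\fe\in L^2$ and $\re\in H^1$, the Riesz theorem provides a unique $\ue\in H^1_n$ with
\begin{equation}\label{eq:weak}
[\ue,\we]=(\fe,\we)+(\re,\we)_\bd\qquad\text{for all }\we\in H^1_n.
\end{equation}
In particular $\lambda\ue-\Delta\ue=\fe$. We claim that $\ue\in H^2$. The function $\no\cdot\ue$ vanishes on $\bd$ and its Laplacian is in $L^2$, so $\no\cdot\ue\in H^2$. Next let $\ee\in C^2(\overline\Omega)^d$ be tangential on $\bd$. For $\varphi\in H^1$,
\[
(\nabla(\ee\cdot\ue),\nabla\varphi)=(\nabla\ue,\nabla(\varphi\ee))-(\nabla\ue:\nabla\ee,\varphi)+(\nabla\ee^T\ue,\nabla\varphi).
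\]
On the right, use \eqref{eq:weak} with $\we=\varphi\ee$ in the first term and integrate by parts in the last one, noting that $\nabla\ee^T\ue\in H^1$. The result has the form \eqref{eq:Neumann}, so $\ee\cdot\ue\in H^2$. If $\ee_j$ is the $j$-th unit vector, then $u_j=(\ee_j-n_j\no)\cdot\ue+n_j(\no\cdot\ue)$, and the claim follows. Comparing \eqref{eq:Green} with \eqref{eq:weak}, we now find $(\WW\ue)\no=\re_\tau$ on $\bd$.

The case $\re=0$ proves the first assertion. For the second, define $E\re\in H^1_n$ for $\re\in L^2$ by
\[
[E\re,\we]=(\re\otimes\no,\nabla\we)\qquad\text{for all }\we\in H^1_n.
\]
If $\re\in H^1$, this is \eqref{eq:weak} with $\fe=-\Div(\re\otimes\no)$. The bound in $H^2$ follows from the closed graph theorem.
\end{proof}

\section{Strong Solutions for Short Times}\label{sec:strong}

We first rewrite the system. The formula
\[
\theta=\frac2{3|\beta|}(\alpha+\beta c)^{3/2}=\frac2{3|\beta|}\rho^{-3/2}
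\]
defines a smooth diffeomorphism $c\mapsto\theta$ of $I$ onto a compact interval $J\subset(0,\infty)$. We regard all functions of $c\in I$ as functions of $\theta\in J$. In particular,
\[
k=\frac\nu\rho,\qquad a=\frac{2\nu+\eta}\rho,\qquad b=\frac32\theta,\qquad\kappa=\frac\gamma\nu,\qquad\psi=\frac{\Phi'(c)}{\beta\rho^2}
\]
belong to $C^2(J)$, and $k,a,b$ are positive. The new unknown is $U=(\ve,\theta)$, and $U_0=(\ve_0,\theta_0)$ corresponds to $(\ve_0,c_0)$. We set
\begin{gather*}
Y_0=L^2\times H^1,\qquad Y_1=H^1_n\times H^2_N,\qquad Y_2=H^2\times H^3,\\
X_T=H^1(Y_0)\cap C([0,T];Y_1)\cap L^2(Y_2),\\
\|U\|_{X_T}=\|\partial_tU\|_{L^2(Y_0)}+\|U\|_{L^\infty(Y_1)}+\|U\|_{L^2(Y_2)}.
\end{gather*}

\begin{lem}\label{lem:reduce}
A pair $(\ve,c)$, where $c$ has values in $I$, is a strong solution if and only if $U\in X_T$, $U(0)=U_0$, and
\begin{alignat}{2}
\partial_t\ve+\ve\cdot\nabla\ve-\frac{\Div\St}\rho+\nabla\Big(b\Delta\theta-\frac{|\nabla\theta|^2}2-\psi\Big)+\frac{\Pi\ve}{\beta^2\rho}&=0&\quad&\text{in }Q_T,\label{eq:r1}\\
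\partial_t\theta+\ve\cdot\nabla\theta-b\Div\ve&=0&&\text{in }Q_T,\label{eq:r2}\\
(\WW\ve)\no-2K\ve+\kappa\ve&=0&&\text{on }S_T.\label{eq:r3}
\end{alignat}
\end{lem}
\begin{proof}
The class $H^1(H^1)\cap L^2(H^3)$ is contained in $L^\infty(W^{1,6})$. By the chain rule and H\"older's inequality it is therefore preserved when we pass from $c$ to $\theta$ or back, and so is the Neumann condition. Equation \eqref{eq:2} is equivalent to \eqref{eq:r2}, and also to
\begin{equation}\label{eq:ct}
\beta\rho(\partial_tc+\ve\cdot\nabla c)=\Div\ve.
\end{equation}
Given this, \eqref{eq:3} and $\partial_n\mu_0=0$ say exactly that $\beta\nabla\mu_0=\Pi\ve$, which determines a mean-free $\mu_0\in L^2(H^2)$. Since $dc/d\theta=\beta\rho^2b$ and $d^2c/d\theta^2=-\frac12\beta\rho^2$, equation \eqref{eq:4} reads
\[
g_0=\frac{\bar p}\beta+\frac{\mu_0}{\beta\rho}+b\Delta\theta-\frac{|\nabla\theta|^2}2-\psi.
\]
It determines a mean-free $g_0\in L^2(H^1)$ and $\bar p\in L^2(0,T)$. Because
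\[
\nabla\frac{\mu_0}{\beta\rho}=\mu_0\nabla c+\frac{\Pi\ve}{\beta^2\rho},
\]
equation \eqref{eq:1} with these $\mu_0$ and $g_0$ is \eqref{eq:r1}. Finally, $(\St\no)_\tau=2\nu((\DD\ve)\no)_\tau$. By \eqref{eq:bd}, the Navier condition divided by $\nu$ is \eqref{eq:r3}.
\end{proof}

We freeze the leading coefficients at $k_0=k(\theta_0)$, $a_0=a(\theta_0)$, $b_0=b(\theta_0)$. These functions lie in $W^{1,6}$, so that
\[
AU=\begin{pmatrix}-\Div(k_0\WW\ve)-\nabla(a_0\Div\ve-b_0\Delta\theta)\\-b_0\Div\ve\end{pmatrix}
\]
defines a bounded operator $A\colon Y_2\to Y_0$. In view of \eqref{eq:ident}, the problem in Lemma~\ref{lem:reduce} is
\begin{equation}\label{eq:lin}
\partial_tU+AU=F\ \text{ in }Q_T,\qquad(\WW\ve)\no=\re_\tau\ \text{ on }S_T,\qquad U(0)=U_0,
\end{equation}
where $F=(F_1(U),F_2(U))$ and $\re=\re(U)$ are given by
\begin{align*}
F_1(U)={}&(k-k_0)\Div\WW\ve+(a-a_0)\nabla\Div\ve-(b-b_0)\nabla\Delta\theta\\
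&+\rho^{-1}\big(2(\DD\ve)\nabla\nu+(\Div\ve)\nabla\eta\big)-(\WW\ve)\nabla k_0-(\Div\ve)\nabla a_0\\
&-(\Delta\theta)\nabla(b-b_0)+(\nabla^2\theta)\nabla\theta-\ve\cdot\nabla\ve+\nabla\psi-\beta^{-2}\rho^{-1}\Pi\ve,\\
F_2(U)={}&(b-b_0)\Div\ve-\ve\cdot\nabla\theta,\\
\re(U)={}&2K\ve-\kappa\ve.
\end{align*}
Note that $\re(U)$ is defined in all of $Q_T$. We measure the data in the normed space
\begin{gather*}
Z_T=L^2(Y_0)\times\big(L^2(H^1)\cap H^1(L^2)\big),\\
\|(F,\re)\|_{Z_T}=\|F\|_{L^2(Y_0)}+\|\re\|_{L^2(H^1)}+\|\partial_t\re\|_{L^1(L^2)}.
\end{gather*}
The exponent $1$ in the last term is what makes the boundary condition a small perturbation for small $T$. Completeness of $Z_T$ will not be needed.

\begin{thm}\label{thm:lin}
Let $k_0,a_0,b_0\in W^{1,6}$ be positive on $\overline\Omega$, and let $0<T\le1$. For all $U_0\in Y_1$ and $(F,\re)\in Z_T$, the linear problem \eqref{eq:lin} has a unique solution $U\in X_T$. With a constant $C_0$ that depends only on $\Omega,k_0,a_0,b_0$,
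\begin{equation}\label{eq:linest}
\|U\|_{X_T}\le C_0\big(\|U_0\|_{Y_1}+\|\re(0)\|_2+\|(F,\re)\|_{Z_T}\big).
\end{equation}
\end{thm}

We prove this in Section~\ref{sec:lin}, and turn to the nonlinearity $N(U)=(F(U),\re(U))$ on the closed set
\[
M_{R,T}=\{U\in X_T:U(0)=U_0,\ \|U\|_{X_T}\le R\}.
\]

\begin{prop}\label{prop:N}
Let $U_0\in Y_1$ with $\theta_0(\overline\Omega)\subset\operatorname{int}J$, and let $R>0$. There are $T_R\in(0,1]$ and $C_R>0$ such that for $T\le T_R$ and $U,\tilde U\in M_{R,T}$ we have $\theta(\overline{Q_T})\subset\operatorname{int}J$, $N(U)\in Z_T$, and
\[
\|N(U)\|_{Z_T}\le C_RT^{1/4},\qquad\|N(U)-N(\tilde U)\|_{Z_T}\le C_RT^{1/4}\|U-\tilde U\|_{X_T}.
\]
\end{prop}
\begin{proof}
Let $z$ stand for any component of $(\ve,\nabla\theta)$. For all $U\in X_T$, uniformly in $T\le1$,
\begin{gather}
\|z\|_{L^\infty(L^6)}+\|z\|_{L^2(H^2)}\le C\|U\|_{X_T},\label{eq:bounded}\\
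\|\theta-\theta(0)\|_{L^\infty(Q_T)}+\|z\|_{L^2(W^{1,3})}+\|\partial_t\ve\|_{L^1(L^2)}+\|\partial_t\theta\|_{L^1(L^3)}\le CT^{1/4}\|U\|_{X_T}.\label{eq:small}
\end{gather}
Indeed, $\|\partial_tU\|_{L^1(Y_0)}$ and $\|z\|_{L^1(H^2)}$ are at most $CT^{1/2}\|U\|_{X_T}$, and hence so is $\|\theta-\theta(0)\|_{L^\infty(H^1)}$. Now \eqref{eq:small} follows from \eqref{eq:interp}. Its first term shows that $\theta$ stays in $\operatorname{int}J$ if $U\in M_{R,T}$ and $T$ is small.

Call a map from $M_{R,T}$ into a normed space \emph{controlled} if its supremum and its Lipschitz constant are bounded independently of $T$, and \emph{small} if both are $O(T^{1/4})$. A product of controlled factors, estimated by H\"older's inequality, is small as soon as one factor is small. If $G\in C^1(J)$, then by \eqref{eq:small} the map $G(\theta)-G(\theta_0)$ is small in $L^\infty(Q_T)$, and so $G(\theta)$ is controlled in $L^\infty(Q_T)$.

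Every component of $F_1$, $F_2$, $\nabla F_2$, $\re$ and $\nabla\re$ is a finite sum of terms of the three types below. Here $G\in C^1(J)$, and $y$ is either a component of $(\ve,\nabla\theta)$ or a fixed function in $L^6$, such as $1$ or an entry of $\nabla k_0$, $K$ or $\nabla K$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{term}&\text{spaces for the factors}&\text{small factor}\\\hline
(G(\theta)-G(\theta_0))\,\partial_x^\sigma z,\ \ |\sigma|\le2&L^\infty(Q_T),\ L^2(L^2)&\text{first}\\
G(\theta)\,y\,\partial_x^\sigma z,\ \ |\sigma|\le1&L^\infty(Q_T),\ L^\infty(L^6),\ L^2(L^3)&\text{last}\\
G(\theta)\,(\Pi\ve)_j&L^\infty(Q_T),\ L^2(L^2)&\text{last}
\end{array}
\]
By \eqref{eq:bounded}, \eqref{eq:small} and $\|\Pi\ve\|_2\le\|\ve\|_2$, all these terms are small in $L^2(L^2)$. It remains to consider
\[
\partial_t\re=2K\partial_t\ve-\kappa(\theta)\partial_t\ve-\kappa'(\theta)\,\ve\,\partial_t\theta.
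\]
This function belongs to $L^2(L^2)$. It is small in $L^1(L^2)$ by the last two terms of \eqref{eq:small}, since $\ve$ is controlled in $L^\infty(L^6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Of the bound $|c_0|\le1$ we only use that $c_0(\overline\Omega)\subset\operatorname{int}I$. Fix any
\[
R\ge1+C_0\big(\|U_0\|_{Y_1}+\|\re(U_0)\|_2\big).
\]
The set $M_{R,T}$ is not empty, since it contains the solution of \eqref{eq:lin} with $(F,\re)=0$. For $U\in M_{R,T}$ let $\Gamma(U)$ be the solution of \eqref{eq:lin} with data $N(U)$. The value $\re(U)|_{t=0}=\re(U_0)$ does not depend on $U$. Hence Theorem~\ref{thm:lin} and Proposition~\ref{prop:N} show that $\Gamma$ is a contraction of $M_{R,T}$ into itself whenever $T\le T_R$ and $C_0C_RT^{1/4}\le\frac12$. By Lemma~\ref{lem:reduce}, its fixed point gives a strong solution $(\ve,c)$, and $c(\overline{Q_T})\subset\operatorname{int}I$.

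\emph{Uniqueness.} Let $(\tilde\ve,\tilde c)$ be another strong solution on $(0,T)$. Both solutions are continuous with values in $Y_1$, so there is a largest $t_0$ such that they agree on $[0,t_0]$. Suppose that $t_0<T$, and take $t_0$ as the initial time. The common initial value is admissible in the previous step, and by continuity $\tilde c$ stays in $I$ for a short time. If we choose first $R$ large and then $T'$ small, both solutions give fixed points of the corresponding contraction of $M_{R,T'}$. Thus they agree on $[t_0,t_0+T']$, a contradiction.

\emph{The second time derivative.} By \eqref{eq:ct} and an integration by parts,
\[
(\partial_tc,\varphi)=-\big((c+\alpha/\beta)\ve,\nabla\varphi\big)-2(\ve\cdot\nabla c,\varphi)\qquad\text{for all }\varphi\in H^1.
\]
We know that $\ve,\nabla c\in H^1(L^2)\cap L^\infty(L^6)$ and $c\in H^1(L^3)\cap L^\infty(Q_T)$. Therefore $(c+\alpha/\beta)\ve\in H^1(L^2)$ and $\ve\cdot\nabla c\in H^1(L^{3/2})$, which gives $\partial_tc\in H^1(0,T;H^1(\Omega)')$.
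\end{proof}

\begin{rem}\label{rem:class}
In~\cite{Abels} the class for $c$ is $H^2(H^{-1}_{(0)})\cap L^2(H^3)$, where $H^{-1}_{(0)}$ is the dual of the space of mean-free $H^1$-functions. Our solution lies in this class. Conversely, every solution in this class satisfies \eqref{eq:class}, so that uniqueness holds there as well. To see this, let $c_j(t)$ be the coefficients of $c$ with respect to the orthonormal Neumann eigenfunctions of $-\Delta$ with eigenvalues $\lambda_j>0$. The inequality $\|f'\|^2\le C\|f\|(\|f\|+\|f''\|)$ in $L^2(0,T)$ yields
\[
\sum_j\lambda_j\|c_j'\|^2\le C\sum_j\big(\lambda_j^3\|c_j\|^2+\lambda_j^{-1}\|c_j''\|^2\big)<\infty.
\]
Thus the mean-free part of $c$ lies in $H^1(H^1)\cap L^2(H^3)$. The mean value, which $H^{-1}_{(0)}$ does not see, is absolutely continuous, because \eqref{eq:3} is understood with an integrable $\partial_tc$. Hence $c$ is bounded, \eqref{eq:3} gives $\partial_tc\in L^2(Q_T)$, and the mean value lies in $H^1(0,T)$.
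\end{rem}

\section{The Linear Problem -- Proof of Theorem~\ref{thm:lin}}\label{sec:lin}

Throughout this section we write $k,a,b$ for the given functions $k_0,a_0,b_0$.

To obtain strong solutions from Theorem~\ref{thm:Lions}, we take $Y_1$ as the pivot space. Let $\cV=V\times H^3_N$, with the norm of $Y_2$. By Lemma~\ref{lem:ell},
\[
\Lambda(\we,\theta)=(\lambda\we-\Delta\we,\ \theta-\Delta\theta)
\]
is an isomorphism of $\cV$ onto $Y_0$. Let $\cH$ be the space $Y_1$ with the equivalent inner product $[\tilde\we,\we]+(\tilde\theta-\Delta\tilde\theta,\theta-\Delta\theta)$. From \eqref{eq:Green} and $\partial_n\tilde\theta=0$ we get
\[
(\tilde U,U)_\cH=(\tilde U,\Lambda U)_{Y_0}\qquad\text{for }\tilde U\in\cH,\ U\in\cV.
\]
In particular, only $0$ is orthogonal to $\cV$ in $\cH$. So $\cV\hookrightarrow\cH\hookrightarrow Y_0$ is a Gelfand triple, in which $Y_0$ is identified with $\cV'$ by $\langle F,U\rangle=(F,\Lambda U)_{Y_0}$.

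Now fix a constant $\eps>0$ with $\eps b\le a/2$ and $\eps a\le b$ on $\overline\Omega$, and put
\[
P(\we,\theta)=(\we+\eps\nabla\theta,\ \theta).
\]
This is an automorphism of $Y_0$ and of $\cH$. Since $\WW\nabla\theta=0$, it is also an automorphism of $\cV$. Hence $B=P^{-1}AP\colon\cV\to Y_0$ is bounded.

\begin{lem}\label{lem:Garding}
There are $\omega,C>0$ such that $\langle BU,U\rangle\ge\omega\|U\|_\cV^2-C\|U\|_\cH^2$ for all $U\in\cV$.
\end{lem}
\begin{proof}
Let $U=(\we,\theta)$, $\xi=\Div\we$, $\zeta=\Delta\theta$ and $a_\eps=a-\eps b$, so that $a/2\le a_\eps\le a$. Then
\[
BU=-\big(\Div(k\WW\we)+\nabla q_1,\ q_2\big),\qquad q_1=a_\eps(\xi+\eps\zeta)-b\zeta,\quad q_2=b(\xi+\eps\zeta),
\]
and $\Lambda U=(\lambda\we,\theta)-(\Div\WW\we+\nabla\xi,\ \zeta)$. By Lemma~\ref{lem:bd}, both $\Div(k\WW\we)$ and $\Div\WW\we$ are orthogonal to gradients. Consequently
\begin{align*}
\langle BU,U\rangle={}&(\Div(k\WW\we),\Div\WW\we)+(\nabla q_1,\nabla\xi)+(\nabla q_2,\nabla\zeta)\\
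&+(q_2,\zeta)+(BU,(\lambda\we,\theta))_{Y_0}.
\end{align*}
The second line is bounded in modulus by $C\|U\|_\cH\|U\|_\cV$. In the first line we apply the product rule. By \eqref{eq:interp}, the terms in which a coefficient is differentiated are bounded by
\[
C\|\nabla(k,a,b)\|_6\,\|(\nabla\we,\zeta)\|_3\,\|U\|_\cV\le C\|U\|_\cH^{1/2}\|U\|_\cV^{3/2}.
\]
Among the other terms, $-b\nabla\zeta\cdot\nabla\xi$ and $b\nabla\xi\cdot\nabla\zeta$ cancel. What remains is
\[
D=\int_\Omega\Big(k|\Div\WW\we|^2+a_\eps|\nabla\xi|^2+\eps a_\eps\nabla\xi\cdot\nabla\zeta+\eps b|\nabla\zeta|^2\Big)\,dx.
\]
Since $\eps a_\eps\le b$, we have $\eps a_\eps|\nabla\xi\cdot\nabla\zeta|\le\frac12a_\eps|\nabla\xi|^2+\frac12\eps b|\nabla\zeta|^2$. Therefore
\[
\|U\|_\cV^2\le C\|\Lambda U\|_{Y_0}^2\le C\big(\|(\Div\WW\we,\nabla\xi,\nabla\zeta)\|_2^2+\|U\|_\cH^2\big)\le C\big(D+\|U\|_\cH^2\big).
\]
Young's inequality absorbs the two error terms.
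\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $U_*=(E\re,0)$. By Lemma~\ref{lem:ell}, $U_*\in H^1(\cH)\cap L^2(Y_2)$ and
\[
\|U_*\|_{L^\infty(\cH)}+\|\partial_tU_*\|_{L^1(\cH)}+\|U_*\|_{L^2(Y_2)}\le C\big(\|\re(0)\|_2+\|\partial_t\re\|_{L^1(L^2)}+\|\re\|_{L^2(H^1)}\big).
\]
Write $U=U_*+Pu$. Then $U$ belongs to $X_T$ and solves \eqref{eq:lin} if and only if $u\in L^2(\cV)\cap H^1(Y_0)$ and
\[
\partial_tu+Bu=P^{-1}(F-AU_*)-P^{-1}\partial_tU_*,\qquad u(0)=P^{-1}(U_0-U_*(0)).
\]
By Lemma~\ref{lem:Garding} we may apply Theorem~\ref{thm:Lions} with $f_1=P^{-1}(F-AU_*)$ and $f_2=-P^{-1}\partial_tU_*$. This gives existence and uniqueness, and it bounds $\|U\|_{L^\infty(Y_1)}+\|U\|_{L^2(Y_2)}$ by the right-hand side of \eqref{eq:linest}. The bound for $\|\partial_tU\|_{L^2(Y_0)}$ then follows from $\partial_tU=F-AU$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbelsWeak} H.~Abels. Existence of weak solutions for a diffuse interface model for viscous, incompressible fluids with general densities. \emph{Comm. Math. Phys.} 289 (2009), 45--73.

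\bibitem{Abels} H.~Abels. Strong well-posedness of a diffuse interface model for a viscous, quasi-incompressible two-phase flow. \emph{SIAM J. Math. Anal.} 44 (2012), 316--340. arXiv:1103.6211.

\bibitem{AGW} H.~Abels, H.~Garcke, J.~Wittmann. Local well-posedness for a diffuse interface model for two-phase flows from mixture theory. arXiv:2607.29298.

\bibitem{BDD} S.~Benzoni-Gavage, R.~Danchin, S.~Descombes. On the well-posedness for the Euler--Korteweg model in several space dimensions. \emph{Indiana Univ. Math. J.} 56 (2007), 1499--1579.

\bibitem{BCNV} D.~Bresch, F.~Couderc, P.~Noble, J.-P.~Vila. New extended formulations of Euler--Korteweg equations based on a generalization of the quantum Bohm identity. arXiv:1503.08678.

\bibitem{BDL} D.~Bresch, B.~Desjardins, C.-K.~Lin. On some compressible fluid models: Korteweg, lubrication, and shallow water systems. \emph{Comm. Partial Differential Equations} 28 (2003), 843--868.

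\bibitem{CDX} F.~Charve, R.~Danchin, J.~Xu. Gevrey analyticity and decay for the compressible Navier--Stokes system with capillarity. arXiv:1805.01764.

\bibitem{CT} S.~Chen, R.~Triggiani. Proof of extensions of two conjectures on structural damping for elastic systems. \emph{Pacific J. Math.} 136 (1989), 15--55.

\bibitem{FFHL} M.~Fei, X.~Fei, D.~Han, Y.~Liu. Local-in-time existence of strong solutions to a quasi-incompressible Cahn--Hilliard--Navier--Stokes system. arXiv:2411.09455.

\bibitem{FK} H.~Freist\"uhler, M.~Kotschote. Models of two-phase fluid dynamics \`a la Allen--Cahn, Cahn--Hilliard, and \dots\ Korteweg! \emph{Confluentes Math.} 7 (2015), no.~2, 57--66.

\bibitem{GL} P.~Germain, P.~G.~LeFloch. The finite energy method for compressible fluids. The Navier--Stokes--Korteweg model. arXiv:1212.5347.

\bibitem{Gris} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.

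\bibitem{Kot} M.~Kotschote. Strong solutions for a compressible fluid model of Korteweg type. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 679--696.

\bibitem{LLZ} J.~Li, B.~L\"u, H.~Zhou. Global strong solution to multi-dimensional compressible quantum Navier--Stokes equation in bounded domains with large initial data. arXiv:2610.34394.

\bibitem{LM} J.-L.~Lions, E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I. Springer, Berlin, 1972.

\bibitem{LT} J.~Lowengrub, L.~Truskinovsky. Quasi-incompressible Cahn--Hilliard fluids and topological transitions. \emph{Proc. R. Soc. Lond. A} 454 (1998), 2617--2654.

\end{thebibliography}
\end{document}
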